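\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\VMT}{\operatorname{VMT}}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[One-factor extremal models]{One-factor extremal models in vectorial martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vectorial martingale optimal transport gives the largest price of an option on $d$ assets that is consistent with the laws of the individual assets at $T$ dates. For supermodular payoffs, the prices at the first date were known to be comonotone in an extremal model when $d=2$, and not in general when $d\ge3$. We determine all continuous terminal payoffs that have this property, for every $d$ and $T$. With three or more dates, they are the supermodular payoffs that split over disjoint pairs of assets. With two dates there is exactly one further family, and it contains the basket call on any number of assets.

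For the basket call we obtain a two-date version of the Hobson--Laurence--Wang formula, an extremal model carried by countably many curves, and an exact linear program of quadratic rather than exponential size. These results are sharp. With three dates the price bound is NP-hard to compute. For strictly supermodular payoffs and two dates, any law on a cube can be forced to appear in the unique extremal model.
\end{abstract}

\maketitle

\section{Introduction}

Consider $d$ assets observed at $T$ future dates. Let $X_{t,i}$ be the discounted price of asset $i\in[d]:=\{1,\dots,d\}$ at date $t\in[T]$, and let $X_t=(X_{t,1},\dots,X_{t,d})$. Vanilla options reveal the law $\mu_{t,i}$ of each $X_{t,i}$. The models consistent with this information form the set
\begin{align*}
\VMT(\mu):=\{\Law(X_1,\dots,X_T)\ |\ &\E[X_{t+1}|X_1,\dots,X_t]=X_t,\\
&X_{t,i}\sim\mu_{t,i}\ \text{ for all } t,i\}.
\end{align*}
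We always assume that the marginals have finite first moments and increase in convex order, $\mu_{t,i}\le_c\mu_{t+1,i}$. By Strassen's theorem \cite{St}, $\VMT(\mu)$ is then nonempty. For a payoff $c$, the \emph{vectorial martingale optimal transport} ({\sf VMOT}) problem, introduced by Lim \cite{Lim} for $T=2$, is
\begin{equation}\label{VMOT}
\text{maximize}\quad \E_\pi[c(X_1,\dots,X_T)]\quad\text{over}\quad\pi\in\VMT(\mu).
\end{equation}
Its value is the upper price bound for $c$, and its maximizers are the \emph{extremal models}. The unknown is a measure on $\R^{dT}$, so it matters a great deal whether extremal models are low dimensional.

For $T=1$ there is a classical answer. A function $c$ on a product of subsets of $\R$ is \emph{supermodular} if
\[
c(y\wedge y')+c(y\vee y')\ge c(y)+c(y')\quad\text{for all } y,y'.
\]
It is \emph{strictly} supermodular if the inequality is strict whenever $y,y'$ are incomparable in the coordinatewise order, and \emph{submodular} if $-c$ is supermodular. A random vector is \emph{comonotone} if its coordinates are nondecreasing functions of a single uniform variable. Given marginals have exactly one comonotone coupling, and it lies on a curve. We use Lorentz's inequality \cite{Lor,Tch} in the following standard form.

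\smallskip
\noindent{\bf (L)} \emph{Among the couplings of compactly supported marginals, the comonotone one maximizes the integral of every continuous supermodular function. It is the only maximizer if the function is strictly supermodular.}
\smallskip

For $T\ge2$ the martingale constraint may prevent $X_T$ from being comonotone. Lim ends \cite{Lim} by asking which payoffs and marginals force the laws of $X_1$ and $X_2$ in an extremal model onto small sets. Eckstein, Guo, Lim and Ob{\l}\'oj \cite{EGLO} studied covariance payoffs, and were led to the conjecture that $X_1$ is comonotone. Hiew, Lim, Pass and Souza \cite{HLPS} proved this for supermodular payoffs on two assets, and gave counterexamples for $d\ge3$.

Our first main result determines exactly when the conjectured structure holds. Fix a box $B=\prod_iB_i$, where $B_i=[\lb_i,\ub_i]$ and $\lb_i<\ub_i$. We say that a payoff has the \emph{one-factor property} if, for every choice of marginals $\mu_{t,i}$ on $B_i$, problem \eqref{VMOT} has a maximizer under which $X_1$ is comonotone. A function is \emph{separable} if it is a sum of functions of one variable. A \emph{bundle payoff} on a set $S\subseteq[d]$ of assets is a function
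\begin{equation}\label{bundle}
y_S\mapsto\sum_{i\in S}a_i(y_i)+\max_{A\subseteq S}\Big(\sum_{i\in A}u_i(y_i)-K(A)\Big),
\end{equation}
where $a_i,u_i$ are continuous, each $u_i$ is nondecreasing, and $K$ is a real submodular function of the set $A$. The holder of such an option chooses which assets to buy, and pays a strike that carries a discount for quantity.

\begin{theorem}\label{main1}
Let $c:B\to\R$ be continuous, and consider the payoff $c(X_T)$.
\begin{enumerate}
\item For $T=2$, it has the one-factor property if and only if $[d]$ can be partitioned into a set $S$ and a family $\mathcal P$ of pairs so that
\begin{equation}\label{split}
c(y)=c_S(y_S)+\sum_{p\in\mathcal P}c_p(y_p),
\end{equation}
where $c_S$ is a bundle payoff and each $c_p$ is supermodular.
\item For $T\ge3$, it has the one-factor property if and only if \eqref{split} holds with $c_S$ separable and each $c_p$ supermodular.
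\end{enumerate}
\end{theorem}

Either $S$ or $\mathcal P$ may be empty. Theorem \ref{class} below extends the classification to payments made at several dates.

The basket call $(y_1+\dots+y_d-K)^+$ is a bundle payoff on every box. Indeed, it is affine if $K\le\sum_i\lb_i$. Otherwise take $a_i=0$, $u_i(y_i)=y_i-\lb_i$ and $K(A)=(K-\sum_i\lb_i)\one_{A\ne\emptyset}$. Thus the one-factor property is not confined to two assets. With two dates it holds for basket calls in every dimension, and among convex functions of the basket it essentially characterizes them; see Example \ref{exbasket}.

Our second main result treats the basket call for arbitrary marginals. Weights of either sign can be absorbed into the assets, so spread options are included. When $T=2$ we write $(X,Y)=(X_1,X_2)$, $\mu_i=\mu_{1,i}$ and $\nu_i=\mu_{2,i}$, and a single subscript on $X$ or $Y$ refers to an asset. Let $Q_i$ be the quantile function of $\mu_i$, and let $U$ be uniform on $[0,1]$. For continuous $\kappa:[0,1]\to\R$, define the one-asset bound
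\[
C_i(\kappa):=\max\big\{\E(Y_i-\kappa(U))^+\ \big|\ Y_i\sim\nu_i,\ \E[Y_i|U]=Q_i(U)\big\}.
\]
When $\mu_i$ has no atoms, this is the upper price of a call on asset $i$ whose strike is set at the first date.

\begin{theorem}\label{main2}
Let $T=2$, let $\mu_i\le_c\nu_i$ have finite first moments, and let $V$ be the value of \eqref{VMOT} for the payoff $(Y_1+\dots+Y_d-K)^+$.
\begin{enumerate}
\item The bound decouples over the assets:
\begin{equation}\label{formula}
V=\inf\Big\{\sum_{i=1}^dC_i(\kappa_i)\ \Big|\ \kappa_i\in C([0,1]),\ \sum_{i=1}^d\kappa_i\equiv K\Big\}.
\end{equation}
\item There is a maximizer under which $X$ is comonotone and $(X,Y)$ lies on countably many Lipschitz curves in $\R^{2d}$. If some $\mu_i$ has no atoms, then given $X$ the vector $Y$ takes at most $2d+2$ values under this maximizer.
\item If the marginals are finitely supported, with $N$ atoms in total, then $V$ is the value of a linear program with $O(N^2)$ variables and constraints.
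\end{enumerate}
\end{theorem}

In particular the laws of both $X$ and $Y$ are one dimensional, however many assets there are. When the $\mu_i$ are Dirac masses, constant strikes suffice in \eqref{formula}. We then recover the one-date formula of Hobson, Laurence and Wang \cite{HLW}.

These conclusions cannot be pushed much further. Theorem \ref{universal} shows that, for any strictly supermodular payoff on $3k+1$ assets, the first $k$ prices can be forced to have any prescribed joint law on $[0,1]^k$. Theorem \ref{hard} shows that a third date makes the bound for the basket call NP-hard.

\medskip
\noindent{\bf Further background.} Martingale optimal transport for one asset was developed in \cite{BHP,HN,BJ16}, among other works. For several assets, the existence of dual optimizers under irreducibility assumptions is due to Lim \cite{Lim} for two dates, and to Lim \cite{Lim23} and Che, Lim and Sun \cite{CLS} for many dates. We need neither dual optimizers nor irreducibility.

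The closest earlier work is \cite{HLPS}. The sufficiency of the pair terms in \eqref{split} is the result of that paper. So is the observation behind it, that concave envelopes preserve supermodularity in the plane. We combine this observation with the Lov\'asz extension \cite{Lov83} and with Topkis's lemma on partial maximization \cite{Top}. Decoupling the variables along the exercise decision is a familiar device for one-date bounds; see Meilijson and N\'adas \cite{MN}. The last part of the construction in Theorem \ref{main2} uses the shadow couplings of Beiglb\"ock and Juillet \cite{BJ21}. Hardness results for multi-marginal transport without a martingale constraint are given in \cite{AB}. The payoffs of Theorem \ref{hard} are easy in that setting, by (L).

\medskip
Section \ref{m1} proves an extended form of Theorem \ref{main1}, using a proposition on concave envelopes that is proved in the appendix. Section \ref{m2} proves Theorem \ref{main2}. Section \ref{m3} contains the universality and hardness results.

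\section{Classification of one-factor payoffs -- Theorem \ref{main1}}\label{m1}

We work with sums of supermodular payments, the class considered in \cite{HLPS}.

\begin{theorem}\label{class}
Let $T\ge2$, and let $c_2,\dots,c_T$ be continuous and supermodular on $B$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The payoff $\sum_{t\ge2}c_t(X_t)$ has the one-factor property.
\item For every continuous supermodular $c_1$, the payoff $\sum_{t\ge1}c_t(X_t)$ has the one-factor property. If $c_1$ is strictly supermodular, then $X_1$ is comonotone under every maximizer.
\item There is a partition of $[d]$ into a set $S$ and a family $\mathcal P$ of pairs such that
\[
c_t(y)=c_{t,S}(y_S)+\sum_{p\in\mathcal P}c_{t,p}(y_p),\qquad t=2,\dots,T,
\]
where $c_{2,S}$ is a bundle payoff and $c_{t,S}$ is separable for $t\ge3$.
\end{enumerate}
\end{theorem}

If $G$ is a finite product of compact subsets of $\R$ and $F:G\to\R$ is continuous, the concave envelope of $F$ is
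\[
\widehat F(x):=\max\{\E F(Y)\ |\ Y\in G,\ \E Y=x\},\qquad x\in\conv G.
\]

\begin{proposition}\label{env}
The function $\widehat F$ is concave and continuous, and the law of a maximizing $Y$ can be chosen as a Borel function of $x$. Moreover, $\widehat F$ is supermodular in each of the following cases.
\begin{enumerate}
\item $G\subseteq\R^2$ and $F$ is supermodular.
\item $G=\{0,1\}^d$ and $F$ is supermodular. In this case
\begin{equation}\label{lovasz}
\widehat F(q)=\int_0^1F(\one_{q_1>s},\dots,\one_{q_d>s})\,ds.
\end{equation}
\item $G$ is a box and $F$ is a bundle payoff.
\end{enumerate}
\end{proposition}

The converse direction of Theorem \ref{class} rests on a single forbidden pattern. For $i\ne j$, an \emph{$ij$-rectangle} is an order interval $R=[w,w']\subseteq B$ such that $w'-w$ is positive in the coordinates $i,j$ and zero in all others. Let $\Delta c(R)$ be $c(w)+c(w')$ minus the values of $c$ at the other two vertices of $R$. A function $c$ is supermodular if and only if $\Delta c(R)\ge0$ for all rectangles \cite{Top}.

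Let $c$ be continuous and supermodular. We call an $ij$-rectangle with $\Delta c(R)>0$ an \emph{$ij$-cell}, and say that $i$ and $j$ \emph{interact} if there is one. The following facts are immediate.
\begin{itemize}
\item A cell remains a cell if it is enlarged within its own plane, or slightly perturbed. If it is cut in two, one of the parts is a cell.
\item The cells of a sum of supermodular functions are the cells of the summands.
\item If no asset in $I\subseteq[d]$ interacts with an asset outside $I$, then $c$ is a function of $y_I$ plus a function of $y_{[d]\setminus I}$.
\end{itemize}
We say that $R$ lies \emph{below} $R'$ if $y\le y'$ for all $y\in R$ and $y'\in R'$. A \emph{fork} consists of an $ij$-cell lying below an $ik$-cell, for three distinct assets $i,j,k$.

\begin{proof}[Proof of Theorem \ref{class}]
Clearly (ii) implies (i). Step 1 shows that (iii) implies (ii), and Steps 2--5 show that (i) implies (iii).

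\step{1} Assume (iii) and fix the marginals. For a probability $\gamma$ on $B$, let $\mathcal M(\gamma)$ be the compact convex set of martingale laws on $B^T$ with $X_1\sim\gamma$. Let $J(\gamma)$ be the maximum of $\E\sum_{t\ge2}c_t(X_t)$ over those elements of $\mathcal M(\gamma)$ for which $X_{t,i}\sim\mu_{t,i}$ for all $t\ge2$ and all $i$. We set $J(\gamma)=-\infty$ if there are none.

Given continuous functions $g_{t,i}$ on $B_i$, put $g_t^\oplus(y)=\sum_ig_{t,i}(y_i)$. Define $H_T=0$, and let $H_{t-1}$ be the concave envelope of $c_t-g_t^\oplus+H_t$ for $t=T,\dots,2$. Then
\[
\max_{\pi\in\mathcal M(\gamma)}\E_\pi\sum_{t\ge2}(c_t-g_t^\oplus)(X_t)=\int H_1\,d\gamma .
\]
Here the upper bound is Jensen's inequality, and it is attained by composing the Borel kernels of Proposition \ref{env}. The minimax theorem \cite{Sion} now gives
\begin{equation}\label{dual}
J(\gamma)=\inf_g\Big(\int H_1\,d\gamma+\sum_{t\ge2}\sum_i\int g_{t,i}\,d\mu_{t,i}\Big).
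\end{equation}

The envelope of a sum of functions of disjoint groups of variables is the sum of their envelopes. Hence each $H_t$ splits along the partition in (iii). The pair terms are supermodular, by backward induction and Proposition \ref{env}(1). For $t\ge2$ the $S$-term of $H_t$ is separable. The $S$-term of $H_1$ is therefore the envelope of a bundle payoff, and it is supermodular by Proposition \ref{env}(3). So $H_1$ is continuous and supermodular for every $g$.

Let $\gamma^*$ be the comonotone coupling of $\mu_{1,1},\dots,\mu_{1,d}$. By (L) and \eqref{dual}, $J(\gamma)\le J(\gamma^*)$ for every coupling $\gamma$ of these marginals. Also $\int c_1\,d\gamma\le\int c_1\,d\gamma^*$, with strict inequality if $c_1$ is strictly supermodular and $\gamma\neq\gamma^*$. This proves (ii).

\step{2} We show that if a continuous supermodular $c$ has a fork, then the two-date payoff $c(Y)$ does not have the one-factor property.

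Let the $ij$-cell $[w,w']$ lie below the $ik$-cell $[v,v']$. Enlarge the first upwards in the directions $i,j$, and the second downwards in the direction $k$, until $w'$ and $v$ agree in these three coordinates. Put
\[
\sigma=\tfrac14(\delta_w+\delta_{w'}+\delta_v+\delta_{v'}),
\]
and let $\nu_1,\dots,\nu_d$ be its marginals. Then $\nu_i$ lives on the three points $w_i<w_i'=v_i<v_i'$, $\nu_j$ on the two points $w_j<w_j'$, and $\nu_k$ on the two points $w_k=v_k<v_k'$. Since $\sigma$ is comonotone, it maximizes $\int c$ among the couplings of the $\nu_l$.

Let $\Sigma$ be the finite set of points charged by at least one maximizing coupling. Any $y,y'\in\Sigma$ are charged by a common one, by averaging. Moving a small mass from $y$ and $y'$ to $y\wedge y'$ and $y\vee y'$ preserves the marginals and does not decrease $\int c$. Hence
\begin{equation}\label{lattice}
y\wedge y',\ y\vee y'\in\Sigma\quad\text{and}\quad c(y\wedge y')+c(y\vee y')=c(y)+c(y').
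\end{equation}

Let $Y$ have a maximizing law. The events $\{Y_i>w_i\}$ and $\{Y_j>w_j\}$ both have probability $3/4$. If they did not agree almost surely, there would be $y,y'\in\Sigma$ with
\[
y_i>w_i,\quad y_j=w_j,\qquad y_i'=w_i,\quad y_j'>w_j.
\]
The points $y\wedge w'$ and $y'\wedge w'$ would then belong to $\Sigma$. They are the two incomparable vertices of the cell $[w,w']$, which contradicts \eqref{lattice}. In the same way, taking joins with $v$, we find that $\{Y_i=v_i'\}=\{Y_k=v_k'\}$ almost surely. Therefore
\begin{equation}\label{linear}
Y_i-w_i=\alpha(Y_j-w_j)+\beta(Y_k-w_k)\quad\text{a.s.},
\end{equation}
where $\alpha=(w_i'-w_i)/(w_j'-w_j)>0$ and $\beta=(v_i'-v_i)/(v_k'-v_k)>0$.

For small $\varepsilon>0$, consider the probability measures
\[
\sigma^\pm=\sigma\pm\varepsilon\Big(\frac{\delta_{w'}-\delta_w}{w_i'-w_i}-\frac{\delta_{v'}-\delta_v}{v_i'-v_i}\Big).
\]
Their barycenters are $x^\pm=\bar x\pm\varepsilon(e_j/\alpha-e_k/\beta)$, where $\bar x$ is the barycenter of $\sigma$. Let $\mu_1,\dots,\mu_d$ be the marginals of $\frac12(\delta_{x^+}+\delta_{x^-})$. The martingale law $\frac12(\delta_{x^+}\otimes\sigma^++\delta_{x^-}\otimes\sigma^-)$ has terminal law $\sigma$. So the value of \eqref{VMOT} is $\int c\,d\sigma$, and every maximizer satisfies \eqref{linear}. Taking conditional expectations, we see that $X$ satisfies the same linear relation. Since $X_i$ is constant, so is $\alpha X_j+\beta X_k$. Since $X_j$ is not constant, $X$ cannot be comonotone.

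\step{3} Let $c$ be continuous and supermodular, with no fork. Call an asset $i$ \emph{simple} if no cell involving $i$ lies below another cell involving $i$. We prove two claims.
\begin{enumerate}[(a)]
\item If $i$ is not simple, then it interacts with some $j$, and neither $i$ nor $j$ interacts with a third asset.
\item If every asset is simple, then $c$ is a bundle payoff.
\end{enumerate}

For (a), take two cells involving $i$, one below the other. As there is no fork, both are $ij$-cells for the same $j$. There is nothing more to prove if $d=2$. Otherwise write points as $(y_i,y_j,z)$, where $z$ ranges over a box with least element $\underline z$ and greatest element $\overline z$. After enlarging the two cells, we may assume that they are $P^-\times\{z^-\}$ and $P^+\times\{z^+\}$, where $z^-\le z^+$ and
\[
P^-=[\lb_i,s_i]\times[\lb_j,s_j],\qquad P^+=[s_i,\ub_i]\times[s_j,\ub_j].
\]
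For a segment $e=[z,z']$ parallel to a coordinate axis $l\notin\{i,j\}$, with $z\le z'$, set
\[
D_e(y_i,y_j)=c(y_i,y_j,z')-c(y_i,y_j,z).
\]
This function is nondecreasing in both variables. If it is not constant on $P^\pm$, then $P^\pm\times e$ contains an $il$-cell or a $jl$-cell. If it is constant on $P^\pm$, then $\Delta c(P^\pm\times\{z\})=\Delta c(P^\pm\times\{z'\})$.

We now use the absence of forks three times. First, $D_e$ is constant on $P^-$ whenever $z'\le z^+$, because $P^-\times e$ then lies below the cell $P^+\times\{z^+\}$. Hence $P^-\times\{\underline z\}$ is a cell. Second, this cell lies below $P^+\times e$ for every $e$, so every $D_e$ is constant on $P^+$. Hence $P^+\times\{\overline z\}$ is a cell. Third, this last cell lies above $P^-\times e$ for every $e$, so every $D_e$ is constant on $P^-$.

The rectangles $P^-$ and $P^+$ have a point in common. So each $D_e$ takes the same value at $(\lb_i,\lb_j)$ and at $(\ub_i,\ub_j)$. Being nondecreasing, it is constant on $B_i\times B_j$. This proves (a).

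For (b), fix $i$ and write $y=(y_i,y_{-i})$. Put
\[
\ell_i(y_i)=c(y_i,\lb_{-i})-c(\lb),\qquad r_i(y_i)=c(y_i,\ub_{-i})-c(\ub).
\]
Change the coordinates of $y_{-i}$ one at a time, down to $\lb_{-i}$ or up to $\ub_{-i}$. This expresses the two quantities
\[
c(y)-c(\lb_i,y_{-i})-\ell_i(y_i)\qquad\text{and}\qquad c(y)-c(\ub_i,y_{-i})-r_i(y_i)
\]
as sums of terms $\Delta c(R)$, over rectangles involving $i$ that lie below $y$ and above $y$, respectively. Both quantities are nonnegative, and one of them vanishes because $i$ is simple. Thus
\[
c(y)=\max\big\{c(\lb_i,y_{-i})+\ell_i(y_i),\ c(\ub_i,y_{-i})+r_i(y_i)\big\}.
\]
Applying this identity for $i=1,\dots,d$ in turn gives
\[
c(y)=\max_{A\subseteq[d]}\Big(c(b^A)+\sum_{i\notin A}\ell_i(y_i)+\sum_{i\in A}r_i(y_i)\Big),
\]
where $b^A$ is the vertex of $B$ with coordinates $\ub_i$ for $i\in A$ and $\lb_i$ for $i\notin A$. This is \eqref{bundle} with $a_i=\ell_i$, $u_i=r_i-\ell_i$ and $K(A)=-c(b^A)$. By the supermodularity of $c$, each $u_i$ is nondecreasing and $K$ is submodular.

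\step{4} From now on assume (i), and put $c'=\sum_{t\ge3}c_t$, with $c'=0$ if $T=2$. We show that if $i$ and $j$ interact in $c'$, then $i$ does not interact with any $k\notin\{i,j\}$, either in $c_2$ or in $c'$.

Note that a martingale with the same marginals at two dates does not move between them. Let $B'\subseteq B$ be a box, and let $\tilde c$ be the concave envelope of the restriction of $c'$ to the vertices of $B'$. It is continuous and supermodular on $B'$ by Proposition \ref{env}(2). Given marginals on $B'$ for the first two dates, let $\mu_{3,l}=\dots=\mu_{T,l}$ be the law on the endpoints of $B_l'$ with the same mean as $\mu_{2,l}$. Then
\[
\E\Big[\sum_{t\ge3}c_t(X_t)\,\Big|\,X_1,X_2\Big]\le\tilde c(X_2),
\]
and every model for the first two dates can be extended so that equality holds. Hence the two-date payoff $c_2+\tilde c$ has the one-factor property on $B'$. By Step 2,
\begin{equation}\label{nofork}
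c_2+\tilde c\ \text{ has no fork in }B'.
\end{equation}

Identify $B'$ with $[0,1]^d$. For a vertex $z$ and $0<\theta<1$, formula \eqref{lovasz} gives
\[
\tilde c(\theta z)=\theta c'(z)+(1-\theta)c'(0),\qquad
\tilde c(\one-\theta(\one-z))=\theta c'(z)+(1-\theta)c'(\one).
\]
So if a two-dimensional face of $B'$ is a cell of $c'$, then its image under any contraction towards the least or the greatest vertex of $B'$ is a cell of $\tilde c$.

Suppose now that $R$ is an $ij$-cell of $c'$, and that $R'$ is an $ik$-cell of $c'$ or of $c_2$. By perturbing, cutting and slightly shrinking them, we may assume that both lie in the interior of $B$, and that their projections on the $l$th axis are disjoint for every $l\ne i$.

If $R'$ is a cell of $c'$, let $B'$ be the smallest box containing $R\cup R'$. Each of $R,R'$ lies in a two-dimensional face of $B'$, and these faces are cells of $c'$. Contract the first by the factor $1/2$ towards the least vertex, and the second by the factor $1/2$ towards the greatest vertex. The result is a fork of $\tilde c$, contradicting \eqref{nofork}.

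If $R'$ is a cell of $c_2$, let $B'$ be the smallest box containing $R$ and a small neighborhood of $R'$. Again $R$ lies in a two-dimensional face of $B'$, which is a cell of $c'$. Since $R'$ is interior to $B'$, a sufficiently strong contraction of this face towards the least vertex lies below $R'$. This also contradicts \eqref{nofork}.

\step{5} Take equal marginals at the dates $2,\dots,T$. Then (i) and Step 2 show that $c_2+c'$ has no fork. In particular $c_2$ has none.

Let $\mathcal P$ consist of the pairs that interact in $c'$, together with the pairs that Step 3(a) provides for $c_2$. No member of such a pair interacts with a third asset in $c_2+c'$. For the first kind of pair this is Step 4. For a pair $\{i,j\}$ of the second kind, Step 3(a) deals with $c_2$. If $i$, say, interacted with a third asset in $c'$, then Step 4 would forbid the interaction of $i$ and $j$ in $c_2$.

The pairs in $\mathcal P$ are therefore disjoint. Let $S$ be the set of the remaining assets. Every $c_t$ with $t\ge2$ splits along this partition. The assets in $S$ have no interactions in $c'$, so $c_{t,S}$ is separable for $t\ge3$. They are simple for $c_2$, so $c_{2,S}$ is a bundle payoff by Step 3(b). This is (iii).
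\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $c(X_T)$ has the one-factor property. Given $y,y'\in B$, prescribe at every date the marginals of $\frac12(\delta_y+\delta_{y'})$. Their comonotone coupling is $\frac12(\delta_{y\wedge y'}+\delta_{y\vee y'})$, and its optimality shows that $c$ is supermodular. Functions of the form \eqref{split} are also supermodular; for bundle payoffs this follows from \eqref{topkis} in the appendix. So both directions follow from Theorem \ref{class}, applied with $c_T=c$ and $c_t=0$ for $t<T$.
\end{proof}

The following examples apply the classification to common payoffs.

\begin{example}
Let $c$ be supermodular and of class $C^2$. If $i$ and $j$ interact, then $\partial_i\partial_jc>0$ on an open set, so $i$ is not simple. Thus, for any $T\ge2$, the payoff $c(X_T)$ has the one-factor property if and only if no asset interacts with two others. For the covariance $\sum_{i<j}b_{ij}y_iy_j$ with $b_{ij}\ge0$, this means that the pairs with $b_{ij}>0$ are disjoint.
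\end{example}

\begin{example}\label{exbasket}
Let $d\ge3$ and $c(y)=\phi(y_1+\dots+y_d)$, with $\phi$ convex on $\R$. Suppose that the support of the measure $\phi''$ contains two points $K_1<K_2$. Take a small $12$-rectangle whose center has coordinate sum $K_1$, and above it a small $13$-rectangle whose center has coordinate sum $K_2$. They form a fork. Hence, for $T=2$, the one-factor property holds on every box if and only if $\phi$ is an affine function plus a nonnegative multiple of a single call.
\end{example}

\begin{example}
The worst-of payoff $\min(y_1,y_2,y_3)$ on $[0,1]^3$ has the fork consisting of $[0,\frac12]^2\times\{\frac12\}$ and $[\frac12,1]\times\{1\}\times[\frac12,1]$. It therefore lacks the one-factor property. On the other hand, a call on a basket of calls, $(\sum_i(y_i-K_i)^+-K)^+$, is a bundle payoff.
\end{example}

\section{Extremal models for basket options -- Theorem \ref{main2}}\label{m2}

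We will use the shadow coupling of Beiglb\"ock and Juillet \cite[Theorem 1.1]{BJ21} in the following form.

\smallskip
\noindent{\bf (S)} \emph{Let $W$ be uniform on $[0,1]$, and let $\bar Y$ be a real random variable on the same space with $\Law(\bar Y)\le_c\nu$. Then there are closed sets $F_w\subseteq\R$, decreasing in $w$, with the following property. Given $(W,\bar Y)$, let $Y$ have mean $\bar Y$ and take as its values the nearest points of $F_W$ on either side of $\bar Y$, with $Y=\bar Y$ if $\bar Y\in F_W$. Then $Y$ is almost surely well defined and has law $\nu$.}
\smallskip

In \cite{BJ21}, the variable $Y$ is described as a Brownian motion started at $\bar Y$ and stopped when it hits $F_W$.

\begin{proof}[Proof of Theorem \ref{main2}]
\step{1} We first find an extremal model in which the prices and the probability of exercise are driven by the same factor.

The set $\VMT(\mu)$ is compact for the $1$-Wasserstein distance, so there is a maximizer $(X,Y)$. Put $Z=\one_{\{\sum_iY_i>K\}}$ and $P=\E[Z|X]$. Then $V=\E[Z(\sum_iY_i-K)]$. We regard $(P,Z)$ as the prices of an additional asset. We claim that there is a martingale with the same $2d+2$ marginals for which
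\begin{equation}\label{extra}
(X,P)\text{ is comonotone}\quad\text{and}\quad\E\Big[Z\Big(\sum_iY_i-K\Big)\Big]\ge V.
\end{equation}

Suppose first that the marginals lie in a box, and choose $M$ larger than $|\sum_iy_i-K|$ on this box. For $z\in\{0,1\}$,
\[
z\Big(\sum_iy_i-K\Big)+Mz=\Big(\sum_iy_i+2Mz-K-M\Big)^+.
\]
The right side is a basket call on $d+1$ assets, and $\E[MZ]$ is fixed by the marginals. By Theorem \ref{main1}, we can make $(X,P)$ comonotone without changing the marginals or decreasing the expectation in \eqref{extra}.

In general, choose finite $\sigma$-fields $\mathcal G_n\uparrow\sigma(X)$ and $\mathcal H_n\uparrow\sigma(X,Y)$ with $\mathcal G_n\vee\sigma(Z)\subseteq\mathcal H_n$. Replace $(X,P)$ and $(Y,Z)$ by their conditional expectations given $\mathcal G_n$ and $\mathcal H_n$, respectively. This gives bounded martingales that converge in $L^1$ to the original one, and it leaves $Z$ and the expectation in \eqref{extra} unchanged. Apply the bounded case to each of them. The resulting laws have marginals that converge in the $1$-Wasserstein distance, so a subsequence of these laws converges in that distance. The martingale property and \eqref{extra} pass to the limit, which proves the claim.

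We may now write $X_i=Q_i(U)$ and $P=p(U)$, with $p$ nondecreasing. We take $(Y,Z)$ conditionally independent of $U$ given $(X,P)$. Then
\begin{equation}\label{factor}
\E[Y_i|U]=Q_i(U),\qquad\E[Z|U]=p(U).
\end{equation}

\step{2} We prove \eqref{formula}. Let $\mathcal N_i$ be the set of laws of triples $(U,Y_i,Z_i)$ such that $U$ is uniform, $Z_i\in\{0,1\}$, $Y_i\sim\nu_i$ and $\E[Y_i|U]=Q_i(U)$. It is nonempty, convex and weakly compact. Call $\rho=(\rho_i)\in\prod_i\mathcal N_i$ \emph{synchronous} if the law of $(U,Z_i)$ under $\rho_i$ does not depend on $i$. Then
\begin{equation}\label{sync}
V=\max_{\rho\text{ synchronous}}\Big(\sum_i\E_{\rho_i}[Y_iZ_i]-K\,\E_{\rho_1}[Z_1]\Big).
\end{equation}
Indeed, Step 1 provides a synchronous family of value at least $V$. Conversely, a synchronous family can be glued along a common pair $(U,Z)$. With $X_i=Q_i(U)$ this gives an element of $\VMT(\mu)$, and $(\sum_iY_i-K)^+\ge Z(\sum_iY_i-K)$.

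For continuous $\kappa_1,\dots,\kappa_d$ with sum $K$, let
\[
\mathcal L(\rho,\kappa)=\sum_i\E_{\rho_i}\big[(Y_i-\kappa_i(U))Z_i\big].
\]
This function is affine in each argument. It is continuous in $\rho$, because the laws of the $Y_i$ are fixed. If $\rho$ is synchronous, $\mathcal L(\rho,\kappa)$ equals the bracket in \eqref{sync} for every $\kappa$. Otherwise $\E_{\rho_i}[h(U)Z_i]\ne\E_{\rho_j}[h(U)Z_j]$ for some $i,j$ and some continuous $h$. Adding multiples of $h$ to $\kappa_i$ and subtracting them from $\kappa_j$ then shows that $\inf_\kappa\mathcal L(\rho,\kappa)=-\infty$. On the other hand, $\max_\rho\mathcal L(\rho,\kappa)=\sum_iC_i(\kappa_i)$, as we see by taking $Z_i=\one_{\{Y_i>\kappa_i(U)\}}$. The minimax theorem gives \eqref{formula}.

\step{3} Keep the pair $(U,Z)$ of Step 1, and fix an asset $i$. In this step we choose the conditional mean of $Y_i$ given $(U,Z)$ in a regular way.

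Let $\mathcal Y_i$ be the set of $\sigma(U,Z)$-measurable variables $\bar Y$ such that
\[
\E[\bar Y|U]=Q_i(U),\qquad\E[\bar YZ]=\E[Y_iZ],\qquad\Law(\bar Y)\le_c\nu_i.
\]
It contains $\E[Y_i|U,Z]$. It is convex, closed in $L^1$ and uniformly integrable, hence weakly compact. Let $\bar Y_i\in\mathcal Y_i$ minimize $\E\sqrt{1+\bar Y^2}$. Write $\bar Y_i=a(U)$ on $\{Z=0\}$ and $\bar Y_i=b(U)$ on $\{Z=1\}$. By \eqref{factor},
\begin{equation}\label{bary}
pb+(1-p)a=Q_i\quad\text{a.e.}
\end{equation}

We claim that the image under $(a,b)$ of Lebesgue measure on $\{0<p<1\}$ has totally ordered support. If not, there are $\alpha,\beta\in\R$, $\delta>0$ and sets $E,E'\subseteq\{\delta<p<1-\delta\}$ of positive measure such that
\[
a<\alpha-\delta,\ \ b>\beta+\delta\ \text{ on }E,\qquad a>\alpha+\delta,\ \ b<\beta-\delta\ \text{ on }E'.
\]
Put $\theta=\one_E/|E|-\one_{E'}/|E'|$. On $E\cup E'$, replace $a$ and $b$ by
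\[
a_\varepsilon=a+\frac{\varepsilon\theta}{1-p},\qquad b_\varepsilon=b-\frac{\varepsilon\theta}p.
\]
This preserves \eqref{bary} and $\int pb$. For small $\varepsilon>0$, it moves $a$ towards $\alpha$ and $b$ towards $\beta$ without reaching them. So, if $f$ is convex and $\lambda$ is a subgradient of $f$ at $\alpha$,
\[
\int(1-p)\big(f(a_\varepsilon)-f(a)\big)\le\lambda\int(1-p)(a_\varepsilon-a)=\lambda\varepsilon\int\theta=0.
\]
Likewise $\int p\,(f(b_\varepsilon)-f(b))\le0$. Both inequalities are strict for $f(y)=\sqrt{1+y^2}$. The modified variable thus belongs to $\mathcal Y_i$ and contradicts the minimality of $\bar Y_i$. This proves the claim.

Now take $u,u'$ in a suitable subset of full measure of $\{0<p<1\}$, and use primes for values at $u'$. By \eqref{bary},
\[
Q_i'-Q_i=p'(b'-b)+(1-p')(a'-a)+(p'-p)(b-a).
\]
By the claim, the first two terms on the right do not have opposite signs. Hence
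\[
p'|b'-b|+(1-p')|a'-a|\le|Q_i'-Q_i|+|b-a|\,|p'-p|.
\]
Up to a null set, $(a,b)$ is therefore a Lipschitz function of $(Q_i,p)$ on each of the sets
\[
G_{i,m}=\{1/m<p<1-1/m,\ |b-a|\le m\},\qquad m\ge3.
\]
These sets cover $\{0<p<1\}$. On $\{p(U)\in\{0,1\}\}$ we simply have $\bar Y_i=Q_i(U)$.

\step{4} We prove (2). The variable $U+Z$ has a continuous distribution function. Let $W$ be the value of this function at $U+Z$. Then $W$ is uniform and generates $\sigma(U,Z)$ up to null sets. It is a nondecreasing function of $U$ on each of the events $\{Z=0\}$ and $\{Z=1\}$.

Apply (S) to $(W,\bar Y_i)$ and $\nu_i$, obtaining closed sets $F_{i,w}$. Given $(U,Z)$, redefine $Y$ as the comonotone vector whose coordinates have the conditional laws described in (S). Then $Y_i\sim\nu_i$ and $\E[Y_i|U,Z]=\bar Y_i$. By the definition of $\mathcal Y_i$, the law of $(X,Y)$ belongs to $\VMT(\mu)$, and the expectation in \eqref{extra} is unchanged. So this law is a maximizer.

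A comonotone vector whose $d$ coordinates take at most two values each takes at most $d+1$ values. Thus $Y$ takes at most $2d+2$ values given $U$. If some $\mu_i$ has no atoms, then $U$ is almost surely a function of $X$, and the same bound holds given $X$.

For each $i$, either $Y_i=\bar Y_i$, or there is a rational $r$ such that $Y_i$ is an endpoint of the component of $\R\setminus F_{i,W}$ containing $r$. For fixed $r$, each endpoint is a monotone function of $W$. Together with Step 3, this covers the probability space, up to a null set, by countably many events of the following kind: on each of them $Z$ is constant, and $(X,Y)$ is a Lipschitz function of finitely many monotone functions of $U$. After changes of sign these functions are nondecreasing, and then each is a $1$-Lipschitz function of their sum. So on each event $(X,Y)$ is a Lipschitz function of a single real variable. This proves (2).

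\step{5} Suppose that the marginals are finitely supported. The comonotone coupling of the $\mu_i$ has at most $N$ atoms $x^k$, with masses $w_k$. Introduce variables $p_k$, and variables $m_i^\pm(k,y)\ge0$ for each atom $y$ of $\nu_i$. Write $m_i=m_i^++m_i^-$. Consider the problem of maximizing
\[
\sum_{i,k,y}y\,m_i^+(k,y)-K\sum_kp_k
\]
subject to the following constraints, for all values of the free indices:
\begin{gather*}
\sum_ym_i^+(k,y)=p_k,\qquad\sum_ym_i^-(k,y)=w_k-p_k,\\
\sum_yy\,m_i(k,y)=w_kx_i^k,\qquad\sum_km_i(k,y)=\nu_i(\{y\}).
\end{gather*}
Interpret $m_i^+(k,y)$ and $m_i^-(k,y)$ as the probabilities that $X=x^k$ and $Y_i=y$, with $Z=1$ and $Z=0$ respectively. Every synchronous family gives a feasible point with the same value, and conversely. By \eqref{sync} the optimal value is $V$. This proves (3).
\end{proof}

\begin{example}
Let $d=2$, $K=0$, $\mu_2=\delta_0$ and $\mu_1=\nu_1=\nu_2=\frac12(\delta_{-1}+\delta_1)$. The bound of \cite{HLW}, which uses only $\nu_1$ and $\nu_2$, equals $1$. In every martingale model, however, $Y_1=X_1$ is independent of $Y_2$, so $V=\frac12$. The infimum in \eqref{formula} is approached by continuous approximations of the strikes $\kappa_1=Q_1$ and $\kappa_2=-Q_1$, for which $C_1=0$ and $C_2=\frac12$.
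\end{example}

\section{Further results on the structure of VMOT}\label{m3}

A fork forces one linear relation among the prices at the first date. With more assets, a strictly supermodular payoff can force many such relations at once. In this section $T=2$ unless stated otherwise.

Let $L$ be a $d\times n$ matrix with nonnegative entries whose first $n$ rows form the identity, and let $m\in\R^n$. Call a random vector $\xi$ \emph{admissible} if it takes values in $m+[-1,1]^n$ and has mean $m$. Define points $\eta^0\le\dots\le\eta^n$ in $\R^n$ by
\[
\eta_j^v=m_j+3\big((n+1)\one_{j\le v}-(n+1-j)\big).
\]
Let $\sigma$ be the uniform law on $L\eta^0,\dots,L\eta^n$, and let $\nu_1,\dots,\nu_d$ be its marginals.

\begin{proposition}\label{embed}
Suppose that each $\mu_i$ is the law of $(L\xi)_i$ for an admissible $\xi$, which may depend on $i$. Then $\mu_i\le_c\nu_i$. Let $\Lambda$ be the set of couplings of $\mu_1,\dots,\mu_d$ that are concentrated on the range of $L$, and let $c$ be continuous and strictly supermodular on $\R^d$. The value of \eqref{VMOT} for $c(Y)$ is at most $\int c\,d\sigma$, with equality if and only if $\Lambda\ne\emptyset$. In that case, $\pi\mapsto\Law_\pi(X)$ is a bijection from the set of maximizers onto $\Lambda$.
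\end{proposition}

\begin{proof}
The points $\eta^v$ are affinely independent. The barycentric coordinates of $\xi\in\R^n$ with respect to them are $\lambda_v=q_v-q_{v+1}$, where $q_0=1$, $q_{n+1}=0$ and
\[
q_j=\frac{n+1-j}{n+1}+\frac{\xi_j-m_j}{3(n+1)},\qquad j\in[n].
\]
They are positive on $m+[-1,1]^n$, and they all equal $1/(n+1)$ at $m$. So for admissible $\xi$ there is exactly one martingale law that starts from $L\xi$ and ends on the support of $\sigma$, and its terminal law is $\sigma$. In particular $\mu_i\le_c\nu_i$.

The law $\sigma$ is comonotone. By (L), every model has value at most $\int c\,d\sigma$, with equality exactly when $Y\sim\sigma$. In that case $X=\E[Y|X]$ lies in the range of $L$, so its law is in $\Lambda$. Conversely, if the law of $X$ is in $\Lambda$, then $X=L\xi$ for the admissible vector $\xi=(X_1,\dots,X_n)$. It therefore extends in exactly one way to a martingale with $Y\sim\sigma$.
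\end{proof}

\begin{theorem}\label{universal}
Let $\gamma$ be any probability measure on $[0,1]^k$, and let $d=3k+1$. There are compactly supported marginals $\mu_i\le_c\nu_i$ with the following property. For every continuous strictly supermodular $c$ on $\R^d$, problem \eqref{VMOT} with payoff $c(Y)$ has a unique maximizer, and under it $(X_1,\dots,X_k)\sim\gamma$.
\end{theorem}

\begin{proof}
We interleave digits, in the spirit of Kolmogorov's superposition theorem \cite{Kol}. Write $s\in[0,1]$ as $\sum_{r\ge1}\epsilon_r(s)2^{-r}$, using terminating expansions where possible for $s<1$. For $j\in[k]$ put
\[
\psi_j(s)=\sum_{r\ge1}\epsilon_r(s)\,3^{-(k(r-1)+j)}.
\]
Each $\psi_j$ is increasing, and the Borel map $\Psi(s_1,\dots,s_k)=\sum_j\psi_j(s_j)$ is injective.

Let $(\zeta_1,\dots,\zeta_k)\sim\gamma$ and $n=2k$. Let $\mu_1,\dots,\mu_d$ be the laws of the $3k+1$ variables
\[
\zeta_j\ \ (j\in[k]),\qquad\psi_j(\zeta_j)\ \ (j\in[k]),\qquad\zeta_j+\psi_j(\zeta_j)\ \ (j\in[k]),\qquad\sum_j\psi_j(\zeta_j).
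\]
These variables are the coordinates of $L\xi$, where $\xi$ consists of the first $n$ of them and $L$ has entries in $\{0,1\}$. The vector $\xi$ is admissible for $m=\E\xi$, and $\Law(L\xi)\in\Lambda$. By Proposition \ref{embed}, it suffices to show that $\Lambda$ has no other element.

Let $X$ have its law in $\Lambda$. Then $X_j+X_{k+j}=X_{2k+j}$ has the law of $\zeta_j+\psi_j(\zeta_j)$. So $\E[X_jX_{k+j}]$ takes the value given by the comonotone coupling, and (L) yields $X_{k+j}=\psi_j(X_j)$ almost surely. Hence $\Psi(X_1,\dots,X_k)=X_d$ has the law of $\Psi(\zeta_1,\dots,\zeta_k)$. Since $\Psi$ is a Borel injection, $(X_1,\dots,X_k)\sim\gamma$. The other coordinates of $X$ are prescribed functions of these, so the law of $X$ is determined.
\end{proof}

Take $\gamma$ to be Lebesgue measure and $c(y)=(\sum_iy_i)^2$. In the unique extremal model for the variance of the basket, the law of $X$ then gives no mass to any set of Hausdorff dimension less than $(d-1)/3$. So supermodularity alone gives no bound on the dimension of extremal models that is independent of $d$.

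The same construction shows that Theorem \ref{main2}(3) has no analogue for three dates, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{hard}
Let the marginals be finitely supported with rational data, and let $d$ be part of the input. It is strongly NP-hard to decide whether the value of \eqref{VMOT} is at least a given rational number, in each of the following cases:
\begin{enumerate}
\item two dates and the payoff $(\sum_iX_{2,i})^2$;
\item three dates and the basket call $(\sum_iX_{3,i}-K)^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given a family of three-element subsets of $[n]$, it is NP-complete to decide whether some $\xi\in\{-1,1\}^n$ is nonconstant on each of them \cite{Lov73}. Let the rows of $L$ be those of the identity, followed by the indicator vectors of the given triples. Take $m=0$ and $\mu_i=\frac12(\delta_{-1}+\delta_1)$ for all $i$. The hypothesis of Proposition \ref{embed} holds, because for each row there is a sign vector $\xi$ with $(L\xi)_i=1$, and $\pm\xi$ with a fair random sign is admissible.

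If $\xi$ is nonconstant on every triple, then $\frac12(\delta_{L\xi}+\delta_{-L\xi})\in\Lambda$. Conversely, every point charged by an element of $\Lambda$ provides such a $\xi$. So the family has such a sign vector if and only if the value $V_2$ of the two-date problem reaches $\int(\sum_iy_i)^2d\sigma$. The $\nu_i$ live on the integers in $[-9n,9n]$, and their masses are multiples of $1/(n+1)$. All numbers in the reduction are therefore polynomially bounded.

(2) Start from the instance in (1), and put $M=9nd$. The sum $s=\sum_iX_{2,i}$ is then an integer in $[-M,M]$, with mean zero. Give these $d$ assets the same marginals at date $3$ as at date $2$. Add $2M$ further assets. The $r$th one equals $\theta_r=r/(2M+1)$ at dates $1$ and $2$, and takes values in $\{0,1\}$ at date $3$. Let the strike be $K=M$.

Given the first two dates, the terminal values of the new assets are Bernoulli variables with the fixed means $\theta_r$. By (L), the conditional expectation of the call is largest when they are comonotone, and this can be arranged in every model. Their sum is then uniform on $\{0,\dots,2M\}$, so the conditional expectation equals
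\[
\frac1{2M+1}\sum_{l=0}^{2M}(s+l-M)^+=\frac{(s+M)(s+M+1)}{2(2M+1)}.
\]
Hence the value of the three-date problem is $(V_2+M(M+1))/(4M+2)$, and (2) follows from (1).
\end{proof}

Two questions remain open. Theorem \ref{class} covers sums of payments made at single dates, and we do not know the corresponding classification for general path-dependent payoffs. Also, some of the marginals in Theorem \ref{universal} are singular. We do not know whether, for the variance of a basket and absolutely continuous marginals, there is always an extremal model of Hausdorff dimension one.

\appendix

\section{Supermodularity of concave envelopes}

\begin{proof}[Proof of Proposition \ref{env}]
\step{1} The probability measures on $G$ form a compact convex set. So the maximum defining $\widehat F$ is attained, and $\widehat F$ is concave and upper semicontinuous. A finite concave function on a polytope is also lower semicontinuous \cite{GKR}. The set of maximizing laws then has a closed graph over $\conv G$, and hence admits a Borel selection.

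\step{2} We prove (1), which is the key observation of \cite{HLPS}, by a direct exchange argument. It suffices to consider $x,x'$ with $x'-x=(a,-b)$ and $a,b>0$. Let $Y,Y'$ be maximizers for $x,x'$, defined on the same probability space. Then
\[
\E[Y\vee Y'-Y\wedge Y']=(\alpha a,\beta b)\quad\text{for some }\alpha,\beta\ge1.
\]
Independently of $(Y,Y')$, let $(Y^-,Y^+)$ be one of the pairs
\[
(Y\wedge Y',\,Y\vee Y'),\qquad(Y,Y'),\qquad(Y',Y),
\]
with respective probabilities
\[
\frac2{\alpha+\beta},\qquad\frac{\beta-1}{\alpha+\beta},\qquad\frac{\alpha-1}{\alpha+\beta}.
\]
Then $\E[Y^++Y^-]=x+x'$ and $\E[Y^+-Y^-]=(a,b)$. That is, $\E Y^-=x\wedge x'$ and $\E Y^+=x\vee x'$. In each of the three cases $F(Y^-)+F(Y^+)\ge F(Y)+F(Y')$. Hence
\[
\widehat F(x\wedge x')+\widehat F(x\vee x')\ge\widehat F(x)+\widehat F(x').
\]

\step{3} In case (2), the mean $q$ determines the marginals of $Y$, so \eqref{lovasz} follows from (L). This is the Lov\'asz extension of $F$ \cite{Lov83}. For each $s$, the vector $(\one_{q_i>s})_i$ preserves meets and joins in $q$. So the integrand in \eqref{lovasz} is supermodular in $q$, and so is the integral.

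\step{4} For (3) we use the following fact \cite{Top}, in which $q$ ranges over a product of compact subsets of $\R$:
\begin{equation}\label{topkis}
\Phi(x,q)\text{ continuous and supermodular}\ \Longrightarrow\ \max_q\Phi(x,q)\text{ supermodular}.
\end{equation}
To see it, compare the maximizers $q,q'$ at $x,x'$ with the competitors $q\wedge q'$ at $x\wedge x'$ and $q\vee q'$ at $x\vee x'$.

Let $F$ be given by \eqref{bundle}. Identify subsets of $S$ with vectors $z\in\{0,1\}^S$, and put $F_0(z)=-K(z)$ and $F_i(y_i,z_i)=a_i(y_i)+z_iu_i(y_i)$. These functions are supermodular, and
\[
F(y)=\max_z\Big(F_0(z)+\sum_{i\in S}F_i(y_i,z_i)\Big).
\]
We claim that
\begin{equation}\label{envbundle}
\widehat F(x)=\max_{q\in[0,1]^S}\Big(\widehat F_0(q)+\sum_{i\in S}\widehat F_i(x_i,q_i)\Big).
\end{equation}
Given $Y$ with mean $x$, let $Z$ be an optimal choice of $z$ at $Y$, and put $q=\E Z$. This shows that the left side is at most the right side. Conversely, given $q$, take $Z$ optimal for $\widehat F_0(q)$, and take $(Y_i,Z_i)$ optimal for $\widehat F_i(x_i,q_i)$. In both choices $Z_i$ is Bernoulli with mean $q_i$, so the pairs can be glued to $Z$. The resulting vector $Y$ has mean $x$, and $\E F(Y)$ is at least the bracket in \eqref{envbundle}. This proves the claim.

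By (1) and (2), the bracket in \eqref{envbundle} is supermodular in $(x,q)$. Hence $\widehat F$ is supermodular by \eqref{topkis}.
\end{proof}

\end{document}
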